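\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\DD}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Tt}{\mathbb T}
\DeclareMathOperator{\mon}{mon}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of hypercontractivity]{An elementary proof of the
hypercontractive Bohnenblust--Hille inequality for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant and Frerick showed in 2009 that the $\ell_{\frac{2m}{m+1}}$-norm of the
coefficients of an $m$-homogeneous polynomial on $\C^n$ is at most $C^m$ times
its sup norm on the polydisc. We give a self-contained proof, with $C=3$, in
less than a page. The exponent $\frac{2m}{m+1}$ comes from one application of
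the arithmetic-geometric mean inequality to $m+1$ numbers. The rest is a count
of the divisors of a monomial, H\"older's inequality, and Cauchy's estimate in
one variable. The proof uses no multilinear forms, no polarization, and neither
Blei's nor Bonami's inequality. Elementary proofs of the estimates of Defant and
Frerick for unconditional basis constants and Bohr radii of $\ell_p^n$ are
included.
\end{abstract}

\maketitle

\section{Introduction and main results}

Littlewood's $4/3$-inequality \cite{Li} of 1930 bounds the $\ell_{4/3}$-norm of
the matrix of a bilinear form by the supremum of the form on a product of two
polydiscs, with a constant independent of the dimension. One year later, on
their way to the solution of Bohr's absolute convergence problem for Dirichlet
series, Bohnenblust and Hille \cite{BH} extended it to all degrees. The
polynomial form of their result reads
\begin{equation}\label{BH}
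\Big(\sum_{|\alpha|=m}|a_\alpha|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}
\le D_m\,\|P\|_\infty ,
\end{equation}
where $P(z)=\sum_{|\alpha|=m}a_\alpha z^\alpha$ is a polynomial on $\C^n$,
$\|P\|_\infty$ is its sup norm on the polydisc $\DD^n$, and the best constant
$D_m$ depends on the degree alone.

The classical bounds for $D_m$ grow faster than every exponential. Defant and
Frerick \cite[Theorem 1.1]{DF} proved that \eqref{BH} is in fact
hypercontractive, which means that $D_m\le C^m$. Their argument uses summing
operators on symmetric tensor products. The simplest proof we know of in the
literature is the one by Defant, Frerick, Ortega-Cerd\`a, Ouna\"ies and Seip
\cite{DFOOS}. It passes to the symmetric $m$-linear form of $P$ and then quotes
three results: Blei's mixed norm inequality \cite{Bl}, Bayart's $L_1$--$L_2$
inequality \cite{Ba} (which rests on a theorem of Bonami \cite{Bon}), and
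Harris's polarization estimate \cite{Ha}. Longer arguments, which again need
inequalities of Blei and of Bonami type, have since given subexponential
\cite{BPS} and even polynomial \cite{PT} bounds for $D_m$.

The aim of this note is a proof of hypercontractivity which works directly with
the coefficients of $P$ and needs none of these results.

\begin{Thm}\label{main}
For all $m,n\ge1$ and every $m$-homogeneous polynomial
$P(z)=\sum_{|\alpha|=m}a_\alpha z^\alpha$ on $\C^n$,
\[
\Big(\sum_{|\alpha|=m}|a_\alpha|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}
\le e\sqrt m\,2^{m-1}\,\|P\|_\infty\le 3^m\,\|P\|_\infty .
\]
\end{Thm}

The complete proof is section 3. Some {\bf remarks on the method and its
sources} are in order.

\vspace{2mm}

\noindent{\bf (1)} The main point is Lemma \ref{fund}. We give each variable
$z_j$ a weight $r_j$ and observe that, for the coefficient $a$ of the monomial
$z_{j_1}\cdots z_{j_m}$, the quantity $|a|^{\frac{2m}{m+1}}$ is the geometric
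mean of the $m+1$ numbers
\[
\frac{|a|^2}{r_{j_1}},\ \dots,\ \frac{|a|^2}{r_{j_m}},\quad
r_{j_1}\cdots r_{j_m}.
\]
Their arithmetic mean can be summed over all monomials at once. This replaces
Blei's inequality, whose usual proofs combine Minkowski's inequality with an
iterated or mixed norm version of H\"older's inequality (see \cite{BPS,Gr}). It
also removes the passage to a multilinear form and the accounting of
permutation classes of indices that comes with it. For matrices, row and column
norms are used as weights in the same way in \cite[Lemma 4.5]{SJFR}. We have not
found the argument for polynomials of degree $m$ elsewhere.

\vspace{2mm}

\noindent{\bf (2)} The general plan, from coefficients to a sum of $L_2$-norms,
then to $L_1$-norms, then to the sup norm, goes back to \cite{Li,BH}. Its
efficient form for polynomials is due to \cite{DF,DFOOS}. The two estimates
which follow Lemma \ref{fund} are standard devices. Step 1 is a fourth moment
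bound by divisor counting, combined with H\"older's inequality as in \cite{Li}.
Step 2 is the usual Cauchy estimate for a derivative, a slightly weakened
special case of the bounds in \cite{Ha}. Each is proved here in a few lines.

\vspace{2mm}

\noindent{\bf (3)} Our constant is smaller, for large $m$, than the one in
\cite{DF}, which is of order $(e\sqrt2)^m$. It is larger than those in
\cite{DFOOS,BPS,PT}. What we gain is simplicity.

\vspace{2mm}

We also recover the other two main results of \cite{DF}. Let $B_{\ell_p^n}$ be
the open unit ball of $\ell_p^n$, $1\le p\le\infty$, and put
\[
\sigma=1-\frac1{\min\{p,2\}}\in[0,\tfrac12].
\]
The unconditional basis constant $\chi_{\mon}(\mathcal P(^m\ell_p^n))$ of the
monomials is the least $C$ such that
\begin{equation}\label{chi}
\sup_{u\in B_{\ell_p^n}}\sum_{|\alpha|=m}|a_\alpha u^\alpha|
\le C\sup_{z\in B_{\ell_p^n}}\Big|\sum_{|\alpha|=m}a_\alpha z^\alpha\Big|
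\end{equation}
for all choices of coefficients.

\begin{Thm}\label{mainII}
For $1\le p\le\infty$ and $m,n\ge1$,
\[
\chi_{\mon}(\mathcal P(^m\ell_p^n))\le 5^m\Big(1+\frac nm\Big)^{(m-1)\sigma}.
\]
\end{Thm}

The Bohr radius $K(B_{\ell_p^n})$ is the largest $r$ such that
$\sum_\alpha|a_\alpha z^\alpha|\le1$ on $rB_{\ell_p^n}$ whenever the holomorphic
function $\sum_\alpha a_\alpha z^\alpha$ is bounded by $1$ on $B_{\ell_p^n}$.
For $n=1$ it equals $1/3$, by Bohr's power series theorem.

\begin{Thm}\label{mainIII}
For $1\le p\le\infty$ and $n\ge2$,
\[
K(B_{\ell_p^n})\ge\frac1{24}\Big(\frac{\log n}{n}\Big)^{\sigma}.
\]
\end{Thm}

This order is optimal by \cite{BK,Boas}, and the case $p=\infty$ was found
independently of \cite{DF} in \cite{OOS}. Both theorems are proved in section 4,
along known lines. In particular, for $p<2$ we follow the idea of Bayart, Defant
and Schl\"uters \cite{BDS}, which avoids the Gordon--Lewis and projection
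constants used in \cite{DF}.

\section{Preliminaries}

For $\alpha\in\mathbb N_0^n$ we write $|\alpha|=\sum_j\alpha_j$,
$\alpha!=\prod_j\alpha_j!$ and $z^\alpha=\prod_jz_j^{\alpha_j}$, with $0^0=1$.
The unit vectors are denoted by $e_j$, and $\partial_j=\partial/\partial z_j$.
Integrals over the torus $\Tt^n$ and the norms $\|\cdot\|_{L_s}$ refer to
normalized Lebesgue measure. The monomials are orthonormal in $L_2(\Tt^n)$, so
that
\begin{equation}\label{parseval}
\Big\|\sum_\beta b_\beta z^\beta\Big\|_{L_2}^2=\sum_\beta|b_\beta|^2 .
\end{equation}

\section{A weighted mean and the proof of Theorem \ref{main}}

\begin{Lem}\label{fund}
Every polynomial $P(z)=\sum_{|\alpha|=m}a_\alpha z^\alpha$ on $\C^n$, $m\ge1$,
satisfies
\[
\Big(\sum_{|\alpha|=m}|a_\alpha|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}
\le\frac1{\sqrt m}\sum_{j=1}^n\|\partial_jP\|_{L_2}.
\]
\end{Lem}

\begin{proof}
Put $r_j=\|\partial_jP\|_{L_2}/\sqrt m$. We may assume that $P\ne0$. After
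discarding the variables on which $P$ does not depend and multiplying $P$ by a
constant, we have $r_j>0$ for all $j$ and $\sum_jr_j=1$. By \eqref{parseval},
\[
\sum_{|\alpha|=m}\alpha_j|a_\alpha|^2\le
\sum_{|\alpha|=m}\alpha_j^2|a_\alpha|^2=m\,r_j^2 .
\]
Fix $\alpha$. Take the number $|a_\alpha|^2/r_j$ exactly $\alpha_j$ times for
each $j$, and the number $r^\alpha$ once. These $m+1$ numbers have product
$|a_\alpha|^{2m}$, so the arithmetic-geometric mean inequality gives
\[
(m+1)\,|a_\alpha|^{\frac{2m}{m+1}}
\le\sum_{j=1}^n\frac{\alpha_j|a_\alpha|^2}{r_j}+r^\alpha .
\]
Summing over $\alpha$, we obtain
\[
(m+1)\sum_{|\alpha|=m}|a_\alpha|^{\frac{2m}{m+1}}
\le m\sum_{j=1}^nr_j+\Big(\sum_{j=1}^nr_j\Big)^m=m+1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Step 1. Every polynomial $Q(z)=\sum_{|\beta|=k}b_\beta z^\beta$, $k\ge0$,
satisfies
\begin{equation}\label{moment}
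\|Q\|_{L_2}\le2^k\|Q\|_{L_1}.
\end{equation}
Indeed, a monomial $z^\gamma$ of degree $2k$ has
$\prod_j(\gamma_j+1)\le\prod_j2^{\gamma_j}=4^k$ monomial divisors. Hence
\eqref{parseval}, applied to $Q^2$, and the Cauchy--Schwarz inequality yield
\[
\|Q\|_{L_4}^4
=\sum_{|\gamma|=2k}\Big|\sum_{\beta+\beta'=\gamma}b_\beta b_{\beta'}\Big|^2
\le4^k\sum_{\beta,\beta'}|b_\beta|^2|b_{\beta'}|^2=4^k\|Q\|_{L_2}^4 .
\]
H\"older's inequality for $|Q|^2=|Q|^{2/3}|Q|^{4/3}$ gives
$\|Q\|_{L_2}^6\le\|Q\|_{L_1}^2\|Q\|_{L_4}^4$, and \eqref{moment} follows.

\vspace{1mm}

\noindent Step 2. Let $z,w\in\overline{\DD}{}^n$. For $|t|=1/m$ homogeneity gives
$|P(z+tw)|\le(1+\frac1m)^m\|P\|_\infty\le e\|P\|_\infty$. By Cauchy's estimate
for the derivative at $t=0$,
\begin{equation}\label{cauchy}
\Big|\sum_{j=1}^nw_j\,\partial_jP(z)\Big|\le em\,\|P\|_\infty .
\end{equation}
Choosing $w\in\Tt^n$ with $w_j\partial_jP(z)\ge0$ for all $j$, we get
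$\sum_j|\partial_jP(z)|\le em\|P\|_\infty$.

\vspace{1mm}

\noindent Step 3. Each $\partial_jP$ is $(m-1)$-homogeneous. So Lemma
\ref{fund}, Step 1 and Step 2, in this order, show that
\[
\Big(\sum_{|\alpha|=m}|a_\alpha|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}
\le\frac{2^{m-1}}{\sqrt m}\int_{\Tt^n}\sum_{j=1}^n|\partial_jP|
\le e\sqrt m\,2^{m-1}\|P\|_\infty .
\]
The last constant equals $e<3$ for $m=1$, and it grows by a factor of at most
$2\sqrt2<3$ from $m$ to $m+1$. It is therefore at most $3^m$.
\end{proof}

\section{Proofs of Theorem \ref{mainII} and Theorem \ref{mainIII}}

Write $B=B_{\ell_p^n}$. Since $k^k\le e^kk!$, the number $N_k$ of monomials of
degree $k\ge1$ in $n$ variables satisfies
\begin{equation}\label{dim}
N_k=\binom{n+k-1}{k}\le\frac{(n+k)^k}{k!}\le e^k\Big(1+\frac nk\Big)^k .
\end{equation}

\vspace{2mm}

\noindent{\bf (1) Proof of Theorem \ref{mainII}}:
Let $P(z)=\sum_{|\alpha|=m}a_\alpha z^\alpha$ be bounded by $1$ on $B$, and hence
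on $\overline B$. We have to estimate $S=\sum_\alpha|a_\alpha|u^\alpha$ for
$u\in B$ with nonnegative coordinates. If $m=1$, then $S=P(w)\le1$ for a
suitable $w$ with $|w_j|=u_j$. So let $m\ge2$.

Suppose first that $p\ge2$. The polynomial $P(u_1z_1,\dots,u_nz_n)$ is bounded
by $1$ on $\DD^n$. H\"older's inequality, Theorem \ref{main} and \eqref{dim} give
\[
S\le3^mN_m^{\frac{m-1}{2m}}
\le(3\sqrt e)^m\Big(1+\frac nm\Big)^{\frac{m-1}2},
\]
and $3\sqrt e<5$.

Now suppose that $p<2$, so that $\sigma=1-1/p$. Put $k=m-1$ and fix $\beta$ with
$|\beta|=k$. Choose $w$ with $|w_j|=u_j$ and $a_{\beta+e_j}w_j\ge0$ for all $j$.
The coefficient of $z^\beta$ in $Q=\sum_jw_j\partial_jP$ is then
\[
c_\beta=\sum_{j=1}^n(\beta_j+1)\,|a_{\beta+e_j}|\,u_j .
\]
The proof of \eqref{cauchy} works for the unit ball of any norm, so $|Q|\le em$
on $\overline B$. The point $\rho$ with $\rho_j=(\beta_j/k)^{1/p}$ lies in
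$\overline B$, and $c_\beta\rho^\beta$ is a Fourier coefficient of
$Q(\rho_1z_1,\dots,\rho_nz_n)$ on $\Tt^n$. Using $k^k\le e^kk!$ and
$\beta!\le\beta^\beta$, we find
\[
c_\beta\le em\,\rho^{-\beta}=em\Big(\frac{k^k}{\beta^\beta}\Big)^{1/p}
\le m\,e^m\Big(\frac{k!}{\beta!}\Big)^{1/p}.
\]
Moreover
$\sum_\beta c_\beta u^\beta=\sum_\alpha\sum_j\alpha_j|a_\alpha|u^\alpha=mS$.
Hence, by H\"older's inequality and the multinomial theorem,
\[
S\le e^m\sum_{|\beta|=k}\Big(\frac{k!}{\beta!}\Big)^{1/p}u^\beta
\le e^mN_k^{\sigma}\Big(\sum_{j=1}^nu_j^p\Big)^{k/p}\le e^mN_k^\sigma .
\]
Since $1+\frac nk\le\frac mk(1+\frac nm)$ and $(\frac mk)^k\le e$, estimate
\eqref{dim} gives $N_k\le e^m(1+\frac nm)^{m-1}$. It remains to note that
$e^{1+\sigma}\le e^{3/2}<5$. \hfill$\Box$

\vspace{2mm}

\noindent{\bf (2) Proof of Theorem \ref{mainIII}}:
We first check that for all $m\ge1$
\begin{equation}\label{calc}
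\Big(1+\frac nm\Big)^{\frac{m-1}m}\le\frac{2n}{\log n}.
\end{equation}
For $m\ge n$ the left side is at most $2$. For $m<n$ it is at most
$2n\,m^{1/m}/(m\,n^{1/m})$, where $m^{1/m}\le e$, and where
$m\,n^{1/m}\ge e\log n$ because $e^x\ge ex$. This proves \eqref{calc}. As
$5\sqrt2<8$, Theorem \ref{mainII} now shows that
\[
r^m\chi_{\mon}(\mathcal P(^m\ell_p^n))\le3^{-m}
\qquad\text{for}\quad r=\frac1{24}\Big(\frac{\log n}n\Big)^\sigma .
\]

Let $f=\sum_\alpha a_\alpha z^\alpha$ be bounded by $1$ on $B$, and let $P_m$ be
its $m$-homogeneous part. After a rotation, $a_0\ge0$. For $z\in B$ and $m\ge1$
we have
\[
P_m(z)=-2\int_{t\in\Tt}\big(1-\operatorname{Re}f(tz)\big)\,\bar t^{\,m},
\]
and $1-\operatorname{Re}f\ge0$. This gives Carath\'eodory's inequality
$|P_m(z)|\le2(1-a_0)$. Therefore \eqref{chi} yields, for every $u\in B$,
\[
\sum_\alpha|a_\alpha(ru)^\alpha|\le a_0+2(1-a_0)\sum_{m\ge1}3^{-m}=1 .
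\tag*{$\Box$}
\]

\vspace{2mm}

We close by pointing out that the idea of Lemma \ref{fund} also proves Blei's
inequality itself.

\begin{remark}
Let $(c_i)$ be a nonzero array indexed by $i\in\{1,\dots,n\}^m$, and put
$r_{k,j}=(\sum_{i:\,i_k=j}|c_i|^2)^{1/2}$ and $s_k=\sum_jr_{k,j}$. For each $i$
with $c_i\ne0$ consider the $m+1$ numbers
\[
\frac{|c_i|^2}{s_k\,r_{k,i_k}}\quad(1\le k\le m),
\qquad\prod_{k=1}^m\frac{r_{k,i_k}}{s_k}.
\]
Their product is $|c_i|^{2m}/(s_1\cdots s_m)^2$, and each of them sums over $i$
to at most $1$. The arithmetic-geometric mean inequality thus gives
\[
\Big(\sum_i|c_i|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}
\le(s_1\cdots s_m)^{1/m}.
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} F.~Bayart, \emph{Hardy spaces of Dirichlet series and their
composition operators}, Monatsh. Math. \textbf{136} (2002), 203--236.

\bibitem{BDS} F.~Bayart, A.~Defant and S.~Schl\"uters, \emph{Monomial
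convergence for holomorphic functions on $\ell_r$}, arXiv:1601.08144.

\bibitem{BPS} F.~Bayart, D.~Pellegrino and J.~B.~Seoane-Sep\'ulveda, \emph{The
Bohr radius of the $n$-dimensional polydisk is equivalent to
$\sqrt{(\log n)/n}$}, Adv. Math. \textbf{264} (2014), 726--746.

\bibitem{Bl} R.~C.~Blei, \emph{Fractional Cartesian products of sets}, Ann.
Inst. Fourier \textbf{29} (1979), no.~2, 79--105.

\bibitem{Boas} H.~P.~Boas, \emph{Majorant series}, J. Korean Math. Soc.
\textbf{37} (2000), 321--337.

\bibitem{BK} H.~P.~Boas and D.~Khavinson, \emph{Bohr's power series theorem in
several variables}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2975--2979.

\bibitem{BH} H.~F.~Bohnenblust and E.~Hille, \emph{On the absolute convergence
of Dirichlet series}, Ann. of Math. (2) \textbf{32} (1931), 600--622.

\bibitem{Bon} A.~Bonami, \emph{\'Etude des coefficients de Fourier des fonctions
de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), no.~2, 335--402.

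\bibitem{DF} A.~Defant and L.~Frerick, \emph{Hypercontractivity of the
Bohnenblust-Hille inequality for polynomials and multidimensional Bohr radii},
arXiv:0903.3395.

\bibitem{DFOOS} A.~Defant, L.~Frerick, J.~Ortega-Cerd\`a, M.~Ouna\"ies and
K.~Seip, \emph{The Bohnenblust--Hille inequality for homogeneous polynomials is
hypercontractive}, Ann. of Math. (2) \textbf{174} (2011), 485--497.

\bibitem{Gr} W.~Grey, \emph{Mixed-norm estimates and symmetric geometric means},
arXiv:1507.08327.

\bibitem{Ha} L.~A.~Harris, \emph{Bounds on the derivatives of holomorphic
functions of vectors}, Analyse fonctionnelle et applications (Rio de Janeiro,
1972), Hermann, Paris, 1975, 145--163.

\bibitem{Li} J.~E.~Littlewood, \emph{On bounded bilinear forms in an infinite
number of variables}, Quart. J. Math. \textbf{1} (1930), 164--174.

\bibitem{OOS} J.~Ortega-Cerd\`a, M.~Ouna\"ies and K.~Seip, \emph{The Sidon
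constant for homogeneous polynomials}, arXiv:0903.1455.

\bibitem{PT} D.~M.~Pellegrino and E.~V.~Teixeira, \emph{Polynomial growth of
complex polynomial Bohnenblust--Hille constants}, arXiv:2608.16584.

\bibitem{SJFR} A.~Soleymani, P.~Jaillet, G.~Farina and A.~Rafiey, \emph{Settling
the support complexity of correlated equilibria}, arXiv:2611.20362.

\end{thebibliography}

\end{document}
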